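# The free functional calculus is a stable homotopy invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agler and McCarthy developed a functional calculus for non-commuting operators, based on the free polyhedra $G_\delta=\{x:\|\delta(x)\|<1\}$. The condition $\|\delta(T)\|<1$ does not guarantee that a tuple $T$ has this calculus. We show that, for bounded polyhedra, the missing condition is topological. A Hilbert space tuple has a completely contractive calculus if and only if $T\oplus Z$ is homotopic to $Z$ inside $\{\|\delta\|<1\}$ for some direct sum $Z$ of matrix tuples. This gives the converse of Agler and McCarthy's approximation theorem. We extend the criterion and its homotopy invariance to Banach spaces. We also answer their question on non-commutative spectra for all Hilbert space tuples.

## 1. Introduction

### Setting

Let $\mathbb P$ be the algebra of free polynomials in $x^1,\dots,x^d$, and let $\delta$ be a rectangular matrix over $\mathbb P$. For a matrix polynomial $P$ put
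$$G_r=\bigcup_n\{x\in M_n^d:\|\delta(x)\|<r\},\qquad G=G_1,\qquad \|P\|_r=\sup_{x\in G_r}\|P(x)\|.$$
We assume throughout that $G\neq\emptyset$. For a tuple $T$, write $\|T\|=\max_j\|T^j\|$.

Fix a separable infinite-dimensional Hilbert space $H$ with an orthonormal basis. Let $H_n$ be the span of the first $n$ basis vectors. When we take limits, $n\times n$ matrices act on $H_n$ and are extended by zero. Put
$$G^\sharp=\{T\in B(H)^d:\|\delta(T)\|<1\}.$$

For a Banach space $X\ne0$ we use the matrix norms of [2, §2]. A *Hilbert tensor norm* $h$ assigns a reasonable cross norm to $X\otimes K$ for each Hilbert space $K$, so that $\|A\otimes\Lambda\|\le\|A\|\|\Lambda\|$ for $A\in\mathcal L(X)$ and all operators $\Lambda$ between Hilbert spaces. For a matrix $R$ over $\mathcal L(X)$, set $\|R\|_h=\sup_K\|R\otimes 1_K\|$ and $\|R\|_\bullet=\inf_h\|R\|_h$. Both lie between $\max\|R_{ij}\|$ and $\sum\|R_{ij}\|$. Put
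$$\Omega(X)=\{T\in\mathcal L(X)^d:\|\delta(T)\|_\bullet<1\}.$$

Following [2], a tuple $T$ has

- a *bounded calculus* if $\|p(T)\|\le K\|p\|_r$ for some $r<1$, some $K$, and all $p\in\mathbb P$;
- a *completely bounded calculus* if the same holds for all matrix polynomials, with $\|\cdot\|_\bullet$ on the left;
- a *completely contractive calculus* (for Hilbert space tuples, with the usual norm) if $\|P(T)\|\le\|P\|_r$ for some $r<1$ and all matrix polynomials $P$.

### Previous results

Agler and McCarthy showed that these inequalities characterize when evaluation at $T$ extends to the bounded nc functions on some $G_r$ [2, Theorems 4.3, 4.5]. They also gave an existence criterion [2, Theorems 5.2, 6.1]. A tuple $T\in\Omega(X)$ has a calculus exactly when, for some $s<1$, every identity $P=F\circ(\delta/s)$ valid on $G_s$ remains valid at $T$. Here $F$ ranges over all bounded matrix-valued nc functions on a matrix ball.

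They proved two geometric conditions to be sufficient:

1. $\delta(0)=0$ and the segment from $0$ to $T$ lies in $\Omega(X)$ [2, §5].
2. $T\in B(H)^d$ is a strong limit of a sequence in $G_r$, for some $r<1$ [2, Theorem 6.2].

They also found a tuple in $G^\sharp$ without a calculus [2, §8]. In [3] they showed that bounded nc functions extend uniquely from $G$ to $G^\sharp$ if $G^\sharp$ is connected and contains $0$. The later papers [5, 13, 14] develop the theory of nc functions defined on operator domains. They do not determine which tuples have a calculus for functions defined on $G$.

Hartz [11] proved that every representation of a residually finite-dimensional operator algebra is a pointwise *weak* limit of finite-dimensional representations. He also showed that *strong* approximation can fail. Clouâtre and Dor-On [9] obtained $*$-strong approximation for special classes of algebras.

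### New results

A tuple is *block-diagonal* if it is an orthogonal direct sum of matrix tuples. It is *quasidiagonal* if it is a norm limit of block-diagonal tuples.

For tuples on separable infinite-dimensional Hilbert spaces, write $S\sim S'$ if, after unitary identification of the spaces with $H$, they lie in the same norm component of $G^\sharp$. The choice of unitaries is irrelevant, since the unitary group is connected. Call $T$ **stably trivial** if $T\oplus Z\sim Z$ for some block-diagonal $Z\in G^\sharp$.

**Theorem A.** *Suppose $G$ is bounded. For $T\in B(H)^d$ the following are equivalent.*

- *(a) $T$ has a completely contractive calculus.*
- *(b) $T\in G^\sharp$ and $T$ has a bounded calculus.*
- *(c) $T$ is stably trivial.*
- *(d) For some $r<1$, $T$ is a $*$-strong limit of a sequence in $G_r$.*
- *(e) There is $W\in G^\sharp$ such that $T\oplus W$ is quasidiagonal and $\|\delta(T\oplus W)\|<1$.*

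*The implications (c)⇒(d)⇒(e)⇒(a)⇔(b) hold without boundedness.*

The equivalence of (a) and (b) is implicit in [2]. The new content is their equivalence with (c), (d) and (e). In particular, sufficient condition 2 above is also necessary, even in $*$-strong form. This does not conflict with Hartz's example, because (d) allows $r$ to increase slightly.

**Corollary.** *If $G$ is bounded, the existence of a calculus is invariant under homotopies and compact perturbations within $G^\sharp$. For arbitrary $\delta$, if $G^\sharp$ is connected, then all its elements satisfy (a)–(e).*

For Banach spaces we need one more definition. Given $t<1$ and $M$, let $\mathcal F=\mathcal F_{t,M}$ be the set of tuples $S$, on $H$ or on some $\mathbb C^n$, with $\|\delta(S)\|\le t$ and $\|S\|\le M$. We always take $t$ and $M$ large enough that $\mathcal F$ meets $G_t$. Let $\mathcal U$ be the operator algebra obtained by completing $\mathbb P$ in the matrix seminorms $\|P\|_{\mathcal F}=\sup_{S\in\mathcal F}\|P(S)\|$.

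A *Hilbert model* of $T\in\Omega(X)$ is a tuple $\hat T\in\mathcal F_{t,M}$ on $H$, for some $t>\|\delta(T)\|_\bullet$ and some $M$, that satisfies the same analytic relations as $T$. This means that evaluation at $T$ extends continuously to $\mathcal U$ and has the same kernel as evaluation at $\hat T$.

**Theorem B.** *Every $T\in\Omega(X)$ has a Hilbert model. Let $\hat T$ be any such model.*

1. *If $G$ is bounded, then $T$ has a bounded calculus if and only if it has a completely bounded calculus, if and only if $\hat T$ is stably trivial.*
2. *If $G$ is bounded, the tuples in $\Omega(X)$ with a calculus form a union of components of $\Omega(X)$.*
3. *For arbitrary $\delta$, $T$ has a completely bounded calculus if $G^\sharp$ is connected, or if the component of $T$ in $\Omega(X)$ contains a scalar tuple.*

Part 3 contains sufficient condition 1 above. Part 2 needs no scalar base point, and no finite-dimensional approximation in $X$.

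Finally, [2, §7] defines two spectra. The set $\sigma_{cc}(T)$ consists of the matrix tuples $w$ with $\|P(w)\|\le\|P(T)\|$ for all matrix polynomials $P$. The set $\operatorname{Spec}_{cc}(T)$ is the intersection of all polyhedra, bounded or not, for which $T$ has a completely contractive calculus. Agler and McCarthy proved $\sigma_{cc}(T)\subseteq\operatorname{Spec}_{cc}(T)$ and asked when equality holds.

**Theorem C.** *For every Hilbert space tuple $T$, $\sigma_{cc}(T)=\operatorname{Spec}_{cc}(T)$.*

Section 6 shows that neither boundedness nor stabilization can be removed from Theorem A.

## 2. Tools

We use the following known results.

**(R) Realization** ([1, Theorem 8.1], in the form stated in [2, §3]; see also [6]). Suppose $G_s\ne\emptyset$ and $\|P\|_s\le1$. Then there are a Hilbert space $\mathcal M$ and a contraction $\begin{pmatrix}A&B\\C&D\end{pmatrix}$ such that, with $\Delta=s^{-1}\delta\otimes1_{\mathcal M}$,
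$$P=\sum_{k\ge0}P_k\ \text{ on }G_s,\qquad P_0=A,\quad P_k=B\Delta(D\Delta)^{k-1}C.$$
Each $P_k$ is a matrix polynomial in the entries of $\delta$.

**(D) Dilation** (Arveson, Sarason; see [15]). If $\|P(T)\|\le\|P(Z)\|$ for all matrix polynomials $P$, there is a unital representation $\pi$ of $C^*(1,Z)$ such that $\pi(Z)$ is $3\times3$ upper triangular with middle diagonal entry $T$. If $T$ acts on a separable space, $\pi$ can be chosen to do so too.

**(V) Voiculescu's theorem** (see [10, §II.5]). Let $\mathfrak A\subseteq B(H)$ be a separable unital C\*-algebra. Let $\pi$ be a unital representation on a separable space that annihilates the compact operators in $\mathfrak A$. Then $\mathrm{id}\oplus\pi$ is approximately unitarily equivalent to $\mathrm{id}$.

**(Q) Quasicentral approximate units** [4]. Let $Q_m$ be finite-rank projections increasing to $1$. Given finitely many operators $C$, there are $e_n\in\operatorname{conv}\{Q_m:m\ge n\}$ with $\|e_nC-Ce_n\|\to0$ for each $C$.

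**(BRS) Quotients** [7]. The quotient of a unital operator algebra by a proper closed ideal has a unital completely isometric representation on a Hilbert space. For a separable algebra, this space can be taken to be $H$.

For each pair $(P,s)$ as in (R), fix a realization and define the *defect*
$$E_{P,s}=P-\sum_{k\ge0}P_k.$$
The next lemma is the argument of [2, §§4–5].

**Lemma 1.** *Let $G_s\neq\emptyset$. Let $T$ be a Hilbert space tuple with $\tau=\|\delta(T)\|<s$, or a Banach space tuple with $\tau=\|\delta(T)\|_\bullet<s$. Then the series $E_{P,s}(T)$ converges, and the following hold.*

*(i) If $\|p(T)\|\le K\|p\|_r$ for some $r<s$ and all $p\in\mathbb P$, then $E_{P,s}(T)=0$ for every $P$.*

*(ii) If $E_{P,s}(T)=0$ for every $P$, then all matrix polynomials satisfy $\|P(T)\|\le\|P\|_s$ in the Hilbert case, and $\|P(T)\|_\bullet\le\frac{s}{s-\tau}\|P\|_s$ in the Banach case.*

*Proof.* Convergence follows from $\|P_k(T)\|_h\le(\|\delta(T)\|_h/s)^k$.

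For (i), note that
$$\Big\|P-\sum_{k\le n}P_k\Big\|_r\le\sum_{k>n}(r/s)^k\to0,$$
and apply the hypothesis to each entry.

For (ii), suppose $\|P\|_s\le1$, so that $P(T)=\sum P_k(T)$. In the Banach case, sum the geometric series and take the infimum over $h$. In the Hilbert case, $P(T)=A+B\Delta(T)(1-D\Delta(T))^{-1}C$. This is the transfer function of a contraction evaluated at a strict contraction, so it has norm at most one. ∎

**Lemma 2.** *Let a tuple $Y$ be upper triangular with respect to a finite orthogonal decomposition, with diagonal part $Y_0$. There is a norm continuous path $Y_z$ from $Y_0$ to $Y$ such that $\|P(Y_z)\|\le\|P(Y)\|$ for all matrix polynomials $P$.*

*Proof.* Let $Y_z$ have entries $z^{j-i}Y_{ij}$ for $i\le j$. This is a polynomial in $z\in\mathbb C$, and it is unitarily equivalent to $Y$ when $|z|=1$. Apply the maximum principle to $P(Y_z)$ and restrict to $0\le z\le1$. ∎

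## 3. Proof of Theorem A

Since $G^\sharp$ is open, its components are path components, and approximately unitarily equivalent elements lie in the same component. The relation $\sim$ respects finite direct sums.

**(a)⇔(b).** Taking $P=\delta$ shows that (a) implies (b). For the converse, choose $s<1$ larger than both $r$ and $\|\delta(T)\|$, and apply both parts of Lemma 1.

**(a)⇒(c).** This is the only step that uses boundedness. Suppose $\|P(T)\|\le\|P\|_r$ for all $P$. Let $Z$ be the direct sum of a dense sequence in $G_r$, with each term repeated infinitely often. Then $Z$ is a bounded block-diagonal tuple with $\|\delta(Z)\|\le r$ and $\|P(Z)\|=\|P\|_r$. The algebra $C^*(1,Z)$ contains no nonzero compact operator.

Take $\pi$ from (D), and let $Y$ be the direct sum of countably many copies of $\pi(Z)$. Then $\|\delta(Y)\|\le r$, and (V) gives $Z\sim Z\oplus Y$.

The tuple $Y$ is $3\times3$ upper triangular. Its diagonal part $W$ has infinitely many copies of $T$ as direct summands, so $W$ is unitarily equivalent to $T\oplus W$. Lemma 2 gives $Y\sim W$. Hence
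$$Z\ \sim\ Z\oplus W\ \sim\ T\oplus(Z\oplus W)\ \sim\ T\oplus Z.$$

**(c)⇒(d).** We substitute a quasicentral approximate unit for the homotopy parameter. This idea goes back to Voiculescu's proof that quasidiagonality is homotopy invariant [17]; see also the homotopy lifting theorems in [8, 16].

On $L=H\oplus H$ there is a path $Y(t)$ from a block-diagonal tuple $Y(0)$ to $Y(1)=T\oplus Z$, with $\max_t\|\delta(Y(t))\|<r<1$. By Bernstein approximation, which preserves endpoints, we may assume
$$Y(t)=\sum_{k=0}^N t^kC_k,\qquad C_k\in B(L)^d.$$
Let $Q_m$ be the projection onto the first $m$ blocks of $C_0=Y(0)$. Choose $e_n$ by (Q) for the coordinates of all the $C_k$, and put
$$Y_n=C_0+\sum_{k=1}^N e_n^{k/2}C_k\,e_n^{k/2}.$$
Since $Q_n\le e_n\le1$, the bounded sequence $Y_n$ converges $*$-strongly to $T\oplus Z$. Choose $m_n\ge n$ such that $e_n$ is supported on $L_n=Q_{m_n}L$. The finite-dimensional space $L_n$ reduces $Y_n$.

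Let $\mathfrak B$ be the unital C\*-algebra generated by the coordinates of the $C_k$. In $\ell^\infty(B(L))/c_0(B(L))$, the class $e$ of $(e_n)$ is a positive contraction commuting with $\mathfrak B$. Since $C[0,1]$ is nuclear, the map $f\otimes b\mapsto f(e)b$ extends to a $*$-homomorphism on $C([0,1],\mathfrak B)$. It sends $Y(\cdot)$ to the class of $(Y_n)$. Therefore
$$\limsup_n\|\delta(Y_n)\|\le\max_t\|\delta(Y(t))\|<r.$$
So $Y_n|_{L_n}$ is a matrix tuple in $G_r$ for large $n$.

It remains to move these matrices to $H$. Let $\iota:H\to L$ be the inclusion of the first summand. For fixed $k$, we have $Q_{m_n}\iota|_{H_k}\to\iota|_{H_k}$ in norm. For large $n$ the polar part of this operator is therefore an isometry $H_k\to L_n$, and these isometries converge to $\iota|_{H_k}$.

Let $k=k_n$ tend to infinity sufficiently slowly. Extend the $n$th isometry to a unitary $H_{\dim L_n}\to L_n$, and then by zero to an operator $V_n:H\to L$. Then $V_n\to\iota$ and $V_n^*V_n\to1$ strongly.

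The tuples $x_n=V_n^*Y_nV_n$ lie in $G_r$ for large $n$. For $\xi\in H$ and each $j$, we have $Y_n^jV_n\xi-V_nT^j\xi\to0$. Applying $V_n^*$ gives $x_n^j\xi\to T^j\xi$. The same argument applies to the adjoints.

**(d)⇒(e).** Let $x_n\in G_r$ converge $*$-strongly to $T$. The sequence is bounded by the uniform boundedness principle, so the direct sum $W$ of the matrix tuples $x_n$ lies in $G^\sharp$. For every $*$-polynomial $q$,
$$\|q(T)\|\le\limsup_n\|q(x_n)\|=\|q(W)\|_{\mathrm{ess}}.$$
Thus $W\mapsto T$ defines a representation of $C^*(1,W)$ that annihilates its compact operators. By (V), $T\oplus W$ is a norm limit of unitary conjugates of $W$. Hence it is quasidiagonal, and $\|\delta(T\oplus W)\|\le r$.

**(e)⇒(a).** Choose $r$ with $\|\delta(T\oplus W)\|<r<1$, and block-diagonal tuples $Z_n\to T\oplus W$ in norm. For large $n$ all blocks of $Z_n$ lie in $G_r$. Hence $\|P(T)\|\le\lim\|P(Z_n)\|\le\|P\|_r$. ∎

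*Proof of the Corollary.* Condition (c) is homotopy invariant.

If $Z$ is block-diagonal with projections $Q_m$ as above, and $C$ is a compact tuple, then $Z+Q_mCQ_m$ is block-diagonal and tends to $Z+C$. So quasidiagonality survives compact perturbations. Hence (e) survives compact perturbations within $G^\sharp$.

If $G^\sharp$ is connected, then (c) holds with $Z$ an infinite multiple of any point of $G$. ∎

## 4. Proof of Theorem B

Fix $t$ and $M$, and put
$$\theta(T)=\frac{\|\delta(T)\|_\bullet}{t}+\frac1M\sum_j\|T^j\|,\qquad \Omega_{t,M}=\{T\in\mathcal L(X)^d:\theta(T)<1\}.$$
The function $\theta$ is continuous, because $\big|\|R\|_h-\|R'\|_h\big|\le\sum\|R_{ij}-R'_{ij}\|$ for every $h$. Each compact subset of $\Omega(X)$ lies in $\Omega_{t,M}$ once $t<1$ and $M$ are large enough.

**Lemma 3.** *If $T\in\Omega_{t,M}$, then $\|p(T)\|\le(1-\theta(T))^{-1}\|p\|_{\mathcal F}$ for all $p\in\mathbb P$.*

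*Proof.* We use the separation argument of Helton and McCullough [12], followed by Agler's lurking isometry argument. Let
$$\gamma=\operatorname{diag}(\delta/t,\ x^1/M,\dots,x^d/M),$$
so that $\mathcal F$ is defined by $\|\gamma(S)\|\le1$.

In the free $*$-algebra, let $\mathcal V$ be the real space of self-adjoint elements of $\operatorname{span}\{b^*a:a,b\in\mathbb P\}$. Let $\mathcal C\subset\mathcal V$ be the cone of finite sums of terms $q^*q$ and $u^*(1-\gamma^*\gamma)u$, where $q\in\mathbb P$ and $u$ is a column over $\mathbb P$.

Induction on length gives $M^{2|w|}-w^*w\in\mathcal C$ for each word $w$. Also $(v+cw)^*(v+cw)\in\mathcal C$ for words $v,w$ and $c\in\mathbb C$. It follows that $1$ is an order unit for $\mathcal C$.

Suppose $\|p\|_{\mathcal F}<1$. We claim that $1-p^*p\in\mathcal C$. Otherwise, Hahn–Banach gives a functional $\ell$ with $\ell(\mathcal C)\ge0$, $\ell(1)=1$ and $\ell(p^*p)\ge1$. Extend $\ell$ complex linearly, and form the separable Hilbert space associated with $\langle a,b\rangle=\ell(b^*a)$ on $\mathbb P$. Left multiplication by the variables defines a tuple $S$ with $\|\gamma(S)\|\le1$ and $\|p(S)\|\ge1$. This is a contradiction.

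Thus, for some $N$ and some columns $q,u$ over $\mathbb P$,
$$1-p^*p=q^*q+u^*(1-\gamma_N^*\gamma_N)u,\qquad \gamma_N=\gamma\otimes1_N.$$
The columns $a=(1,\gamma_Nu)$ and $b=(p,u,q)$ satisfy $a^*a=b^*b$. The monomials $v^*w$ are linearly independent, so the coefficient vectors of $a$ and of $b$ have the same Gram matrix. Hence a scalar contraction $\begin{pmatrix}A&B\\C&D\end{pmatrix}$ sends $a$ to $(p,u)$:
$$p=A+B\gamma_Nu,\qquad u=C+D\gamma_Nu.$$

These are polynomial identities, so they hold at $T$. If $\kappa=\|\gamma(T)\|_h<1$, the second gives $\|u(T)\|_h\le(1-\kappa)^{-1}$. The first then gives $\|p(T)\|\le(1-\kappa)^{-1}$. Finally, $\inf_h\|\gamma(T)\|_h\le\theta(T)$ by the triangle inequality. ∎

By Lemma 3, each $g\in\mathcal U$ defines a holomorphic function $\Omega_{t,M}\to\mathcal L(X)$. Convergence in $\mathcal U$ implies locally uniform convergence of these functions.

For a proper closed ideal $\mathcal J\subset\mathcal U$, (BRS) gives a tuple $S_{\mathcal J}\in\mathcal F$ on $H$ such that
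$$g(S_{\mathcal J})=0\iff g\in\mathcal J. \tag{1}$$
Taking $\mathcal J=\{g:g(T)=0\}$ shows that Hilbert models exist.

**Proof of part 1.** For $t<s<1$, the series $E_{P,s}$ converges entrywise in $\mathcal U$. Consider the condition

> for some $s\in(t,1)$, all the defects $E_{P,s}$ vanish.

It holds at $T$ if and only if it holds at $\hat T$. By Lemma 1, at $T$ it is equivalent to having a bounded calculus, and also to having a completely bounded calculus. At $\hat T$ it is equivalent to having a completely contractive calculus. None of this uses boundedness of $G$. Now apply Theorem A to $\hat T$. ∎

For part 2 we show that a defect vanishes to infinite order at any tuple with a calculus. Let $\mathcal I\subset\mathcal U$ be the proper closed ideal of elements that vanish at all matrix tuples in $\mathcal F$. For $t<s<1$, the entries of $E_{P,s}$ lie in $\mathcal I$ by (R). Write $\mathcal I^n$ for the span of products of $n$ elements of $\mathcal I$.

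**Lemma 4.** *Suppose $G$ is bounded and $t<s<1$. Then the entries of $E_{P,s}$ lie in $\overline{\mathcal I^n}$ for every $n$.*

*Proof.* Let $S=S_{\mathcal J}$ with $\mathcal J=\overline{\mathcal I^n}$. Put $L_0=H$, and let $L_k$ be the closed span of $\{g(S)\xi:g\in\mathcal I^k,\ \xi\in H\}$. These are decreasing invariant subspaces with $L_n=0$. Moreover $g(S)L_{k-1}\subseteq L_k$ for $g\in\mathcal I$.

So $S$ is triangular with respect to the spaces $L_{k-1}\ominus L_k$. Its diagonal part $S'$ lies in $\mathcal F$ and is annihilated by $\mathcal I$.

Choose $s'\in(t,s)$. All defects at radius $s'$ vanish at $S'$. By Lemma 1(ii), $S'$ has a completely contractive calculus for the polyhedron defined by $\delta/s$.

By Lemma 2, $S$ is joined to $S'$ within $\{\|\delta\|\le t\}$. Theorem A, applied to $\delta/s$, shows that $S$ also has such a calculus. That is, $\|p(S)\|\le\|p\|_r$ for some $r<s$ and all $p$. Lemma 1(i) gives $E_{P,s}(S)=0$, and (1) finishes the proof. ∎

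**Proof of part 2.** Let $T_0\in\Omega(X)$ satisfy $\|p(T_0)\|\le K\|p\|_r$ with $r<1$. Let $T_1$ be joined to $T_0$ by a path in the open set $\Omega(X)$. Choose $t\in(r,1)$ and $M$ so that the path lies in $\Omega_{t,M}$ and $G_t\subset\mathcal F$. Fix $s\in(t,1)$.

Let $g\in\mathcal I$, and take polynomials $p_k\to g$ in $\mathcal U$. Then
$$\|p_k(T_0)\|\le K\|p_k\|_r\le K\|p_k-g\|_{\mathcal F}\to0.$$
So every element of $\mathcal I$ vanishes at $T_0$.

Consequently, for $g\in\mathcal I^n$ and $V\in\mathcal L(X)^d$, the function $\lambda\mapsto g(T_0+\lambda V)$ vanishes to order at least $n$ at $0$. By locally uniform convergence, the same holds for $g\in\overline{\mathcal I^n}$.

Lemma 4 now shows that every $E_{P,s}$ vanishes on a ball about $T_0$. By the identity theorem it vanishes at $T_1$. Lemma 1(ii) gives $T_1$ a completely bounded calculus. ∎

**Proof of part 3.** If $G^\sharp$ is connected, then $\hat T$ has a completely contractive calculus by the Corollary. The proof of part 1 then gives $T$ a completely bounded calculus.

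Suppose instead that a path in $\Omega(X)$ joins $T$ to a scalar tuple $\lambda$. Put $\delta'=\operatorname{diag}(\delta,x^1/M,\dots,x^d/M)$. For large $M$ we have $\|\delta'\|_\bullet<1$ along the path. The polyhedron of $\delta'$ is bounded and contains $\lambda$, so $\lambda$ has a bounded calculus for $\delta'$. By parts 1 and 2, $T$ has a completely bounded calculus for $\delta'$. The sublevel sets of $\delta'$ lie in those of $\delta$, so $T$ has one for $\delta$. ∎

## 5. Proof of Theorem C

Let $w$ be a matrix tuple outside $\sigma_{cc}(T)$. Choose a matrix polynomial $P$ with $\|P(T)\|<1<\|P(w)\|$. We must find $\delta$ with $\|\delta(w)\|>1$ for which $T$ has a completely contractive calculus.

**The case $d=1$.** Take $\delta=P$, and choose $r$ with $\|\delta(T)\|<r<1$. For $z\in\sigma(T)$, the functional $p(T)\mapsto p(z)$ is contractive, hence completely contractive. So $\sigma(T)$ lies in the open set $G_r\cap\mathbb C$. The Riesz–Dunford formula gives a bounded calculus. By Lemma 1, $T$ has a completely contractive calculus.

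**The case $d\ge2$.** We modify $P$ so that its values at $T$ and $w$ barely change, while its entries become freely prescribable elsewhere.

Let $N$ be the number of entries of $P$. For an $N$-tuple $a$, let $[a]$ be the matrix of the same shape as $P$ with entries $a_1,\dots,a_N$. Choose $\rho>\max(\|T^1\|,\|w^1\|)$ and put $\lambda_k=\rho e^{2\pi ik/N}$. Let $\varepsilon_{kl}$ be the matrix units of $M_N$. For $a\in M_n^N$, define $y(a)\in(M_N\otimes M_n)^d$ by
$$y^1=\sum_k\lambda_k\varepsilon_{kk}\otimes1,\qquad y^2=\sum_k\varepsilon_{kk}\otimes a_k+\sum_{k\ne l}\varepsilon_{kl}\otimes1,\qquad y^j=0\quad(j>2).$$

Let $f_1,\dots,f_N$ be the Lagrange interpolation polynomials for the nodes $\lambda_k$. Set
$$u_{kk}=f_k(x^1),\qquad u_{kl}=f_k(x^1)\,x^2f_l(x^1)\quad(k\neq l),\qquad q_k=\sum_l u_{lk}\,x^2\,u_{kl},$$
where $x^2$ is the second variable. Then $u_{kl}(y(a))=\varepsilon_{kl}\otimes1$ and $q_k(y(a))=1_N\otimes a_k$. Define
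$$\delta=P+(x^1/\rho)^{mN}\big([q]-P\big).$$
For large $m$ there is $r$ with $\|\delta(T)\|<r<1<\|\delta(w)\|$. Since $(y^1/\rho)^N=1$, we also have $\delta(y(a))=[1_N\otimes a]$. So $y(a)\in G_r$ whenever $\|[a]\|<r$.

Let $R$ be a matrix polynomial with $\|R\|_r\le1$. By (R), $R=F\circ\delta$ on $G_r$, where $F(a)$ is a series of matrix polynomials that converges for $\|[a]\|<r$. For such $a$,
$$R(y(a))=1_N\otimes F(a).$$
The $(1,1)$ block of the left side, with respect to the factor $M_N$, is a fixed matrix polynomial $\tilde R(a)$. Hence $F(a)=\tilde R(a)$ and $\|\tilde R(a)\|\le1$ for all matrix tuples with $\|[a]\|<r$.

Thus $R=\tilde R\circ\delta$ on $G_r$. This set contains a nonempty open subset of $M_{nN}^d$ for every $n$. No nonzero free polynomial vanishes identically on matrices of arbitrarily large size, so $R=\tilde R\circ\delta$ as polynomials.

Finally, compress the entries of $\delta(T)$ by finite-rank projections tending strongly to $1$. The compressed tuples $a$ satisfy $\|[a]\|<r$. Passing to the strong limit gives $\|R(T)\|=\|\tilde R(\delta(T))\|\le1$. So $T$ has a completely contractive calculus for $\delta$. ∎

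## 6. Examples

In this section the variables are $x,y,z$, and $S$ is the unilateral shift.

**Example 1: computing the obstruction.** For small $\epsilon>0$ let
$$\delta=\operatorname{diag}\Big(\frac{yx-1}{\epsilon},\ \frac{x}{1+\epsilon},\ \frac{y}{1+\epsilon}\Big).$$
This is the polyhedron for which [2, §8] shows that $(S,S^*)$ has no completely contractive calculus. We claim that $(x,y)\in G^\sharp$ has a calculus exactly when $x$ is invertible.

On $G^\sharp$ the operator $x$ is left invertible. So $\dim\ker x^*$ is locally constant, additive, and zero on block-diagonal tuples. It therefore vanishes on stably trivial tuples.

Conversely, let $x=u|x|$ be invertible, and let $u_t$ be a unitary path from $1$ to $u$. The path $(u_t^*x,yu_t)$ makes $x$ positive. A small perturbation then makes $x$ diagonal in some orthonormal basis. By convexity, the segment from $y$ to its diagonal part stays in $G^\sharp$. We have reached a block-diagonal tuple, which has a calculus, and the Corollary applies.

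**Example 2: stabilization is necessary.** Let $\delta=\operatorname{diag}(x/2,\ y/2,\ 8(xyx-x))$. The truncated shifts show that $(S,S^*)$ satisfies (d).

On $G^\sharp$, both $a=xy$ and $a=yx$ satisfy $\|a^2-a\|<1/4$. So their spectra avoid the line $\operatorname{Re}\zeta=1/2$, and the ranks of their Riesz idempotents for $\operatorname{Re}\zeta<1/2$ are locally constant.

These two ranks agree on block-diagonal tuples, because $xy$ and $yx$ have the same characteristic polynomial for matrices. At $(S,S^*)$ they are $1$ and $0$. So $(S,S^*)$ has a calculus, although its component contains no block-diagonal tuple.

**Example 3: boundedness is necessary.** Let $\delta=\operatorname{diag}(yx-1,\ zx,\ yz,\ z)$. For $|\lambda|<1$, the tuple $T_\lambda=(S,S^*,\lambda1)$ lies in $G^\sharp$.

Matrices in $G$ satisfy $x(yx)^{-1}y=1$. Hence the polynomials
$$p_n=z^2-zx\sum_{k=0}^{n}(1-yx)^k\,yz$$
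tend to zero uniformly on each $G_r$ with $r<1$. But $p_n(T_\lambda)=\lambda^2(1-SS^*)$. So $T_\lambda$ has no bounded calculus when $\lambda\ne0$.

On the other hand, suppose $\|P\|_{1/2}\le1$. Since $\delta(x,y,0)=\delta(1,yx,0)$, (R) gives $P(x,y,0)=P(1,yx,0)$ for all matrices with $\|yx-1\|<1/2$. This is therefore a polynomial identity, and $\|P(T_0)\|=\|P(1,1,0)\|\le1$.

So $T_0$ has a completely contractive calculus. For this unbounded polyhedron, both homotopy invariance and the implication (a)⇒(c) fail.
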